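\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{S}\,\mathbb{P}}

\begin{document}

\title{A short proof of Bergman's theorem on independent subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coproduct of algebras in a prevariety.
Independent subalgebras.
Free subalgebras of relatively free algebras.}

\begin{abstract}
Given algebras $A_0\supseteq\dots\supseteq A_n$ in a prevariety $\Pv,$
and subalgebras $B_i\subseteq A_{i-1}$ such that each pair $A_i,\,B_i$
generates its coproduct, do $B_1,\dots,B_n$ generate theirs?
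G.\,M.\,Bergman proved that they do if $A_n$ generates $\Pv.$

We prove this in a few lines, in the same generality.
Two distinct elements of the coproduct of the $B_i$ are separated by
a map into $A_n,$ and they stay separated as the components of that map
are exchanged, one by one, for the inclusions of the $B_i.$

Two supplements follow.
The theorem becomes false if ``prevariety'' is changed to ``variety''
or to ``quasivariety''; and the exchange argument, carried from chains
to trees, settles Bergman's question of which words in unary operations
are bound to yield free generators.
\end{abstract}
\maketitle

\section{Prologue.}\label{S.prologue}

Suppose that two subgroups $A_1$ and $B_1$ of a group generate their
free product, and that $A_1$ in turn has subgroups $A_2$ and $B_2$ which
generate theirs.
A look at reduced words shows that $B_1$ and $B_2$ then generate their
free product too.
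Free products are the coproducts of group theory, so the same point can
be raised in any class of algebras having coproducts:
\begin{equation}\label{d.question}
\begin{minipage}[c]{.85\textwidth}
If $A_0\supseteq\dots\supseteq A_n,$ and for $0<i\leq n$ the subalgebras
$A_i$ and $B_i$ of $A_{i-1}$ generate their coproduct, must
$B_1,\dots,B_n$ generate their coproduct?
\end{minipage}
\end{equation}

For commutative rings, where coproducts are tensor products, the answer
is no.
Let $E=\Z[\varepsilon]/(2\varepsilon),$ with $\varepsilon$ an
indeterminate, and take
\begin{equation}\label{d.rings}
A_0=E[z],\qquad B_1=E,\quad A_1=\Z[z],\qquad B_2=\Z[2z],\quad A_2=\Z.
\end{equation}
The hypothesis of~(\ref{d.question}) holds.
But $B_1\otimes B_2$ is the polynomial ring $E[y],$ where $y$ stands
for $2z,$ and its nonzero element $\varepsilon y$ goes to zero in $A_0.$

Bergman \cite[Theorem~8]{B} showed that the answer is yes in a
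{\em prevariety} (a class closed under subalgebras and direct products)
all of whose members embed in direct powers of $A_n.$
His proof, the only one known to us, has two parts.
The first \cite[Lemma~6]{B} is a criterion for recognizing a coproduct
by the extendability of homomorphisms into a generating algebra.
The second constructs the required extensions, by induction on a
stronger statement concerning the subalgebras
$\langle B_1,\dots,B_i,A_i\rangle$ and all systems of maps
from $B_1,\dots,B_i$ into $A_i.$

In \S\ref{S.proof} we do without both the criterion and the stronger
statement.
We work on the abstract coproduct of the $B_i,$ where every system of
homomorphisms extends automatically, and need only see that changing one
component of a map does not make two given elements fall together.
The retractions which show this are the ones Bergman uses; the saving
comes from applying them to maps with one fixed domain.
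Changing one component at a time is itself an old device (the ``hybrid
argument''), and the study of coproducts through their maps into a
generating algebra is standard in natural duality theory \cite{CD},
\cite{CP}.

The proof uses only the definitions and elementary facts
in \S\ref{S.defs}.
Sections~\ref{S.quasi} and~\ref{S.words}, which are not needed for it,
answer Questions~14(i) and~15(i) of~\cite{B}, and the first two parts of
Question~16.

\section{Prevarieties and coproducts.}\label{S.defs}

We fix a type of algebras.
Operations may be infinitary, and algebras may be empty.
Angle brackets denote generated subalgebras.

A {\em prevariety} is a class of algebras closed under isomorphism,
subalgebras and direct products, the empty product included.
The prevariety {\em generated} by $A$ is the class $\SP(A)$ of algebras
embeddable in direct powers of $A.$
Say that a map {\em separates} two elements if it takes different values
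on them.
Projecting to a suitable coordinate, we see that
\begin{equation}\label{d.separate}
\begin{minipage}[c]{.85\textwidth}
any two distinct elements of an algebra in $\SP(A)$ are separated by a
homomorphism into $A.$
\end{minipage}
\end{equation}

A {\em coproduct} of algebras $B_1,\dots,B_n$ in a prevariety $\Pv$ is
an algebra $C=B_1\amalg\dots\amalg B_n\in\Pv,$ given with homomorphisms
$B_j\to C,$ such that each system of homomorphisms $f_j\colon B_j\to D$
with $D\in\Pv$ is induced by a unique homomorphism
\[
(f_1,\dots,f_n)\colon\ C\to D.
\]
We call the $f_j$ the {\em components} of this map.
It is a standard fact that $C$ exists and is generated by the images of
the $B_j.$
(Take the term algebra on the disjoint union of the $B_j,$ and divide by
the intersection of the kernels of those homomorphisms into members of
$\Pv$ whose restriction to each $B_j$ is a homomorphism.)

\begin{definition}[{\cite[Definition~7]{B}}]\label{D.indep}
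Subalgebras $B_1,\dots,B_n$ of an algebra $A\in\Pv$ are
{\em $\Pv$-independent} if their inclusion maps make
$\langle B_1,\dots,B_n\rangle$ their coproduct in~$\Pv.$
\end{definition}

If $e_j\colon B_j\to A$ are the inclusions, then $(e_1,\dots,e_n)$ maps
$C$ onto $\langle B_1,\dots,B_n\rangle.$
So independence says just that this map is one-to-one.

\section{The theorem.}\label{S.proof}

\begin{theorem}[{Bergman \cite[Theorem~8]{B}}]\label{T.main}
Let $A_0\supseteq\dots\supseteq A_n$ $(n\geq 0)$ be a chain of
subalgebras of an algebra $A_0$ in a prevariety $\Pv,$ with
$\Pv=\SP(A_n).$
For $0<i\leq n,$ let $B_i$ be a subalgebra of $A_{i-1}$ such that the
pair $A_i,\,B_i$ is $\Pv$-independent.
Then the family $B_1,\dots,B_n$ is $\Pv$-independent.
\end{theorem}

\begin{proof}
Let $u\neq v$ be elements of $C=B_1\amalg\dots\amalg B_n,$ and let
$e_j\colon B_j\to A_0$ be the inclusions.
By~(\ref{d.separate}), some homomorphism
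$(f_1,\dots,f_n)\colon C\to A_n$ separates $u$ and $v.$
Put
\[
h_i\ =\ (f_1,\dots,f_i,\,e_{i+1},\dots,e_n)\colon\ C\to A_0
\qquad(0\leq i\leq n).
\]

For $i>0,$ the maps $h_{i-1}$ and $h_i$ differ only in the $i$-th
component, and all their other components take values in $A_i,$ since
$A_i$ contains $A_n$ and $B_{i+1},\dots,B_n.$
As $A_i$ and $B_i$ are independent, there is a homomorphism
$r_i\colon\langle A_i,B_i\rangle\to A_i$ which fixes $A_i$ pointwise and
agrees with $f_i$ on $B_i.$
Comparing components gives $h_i=r_i\,h_{i-1}.$
So if $h_i$ separates $u$ and $v,$ so does $h_{i-1}.$

Since $h_n$ separates $u$ and $v,$ so does $h_0=(e_1,\dots,e_n).$
Thus the latter map is one-to-one.
\end{proof}

Remark: Even the existence of $C$ is only a convenience.
If the $B_j$ were not independent, some system of homomorphisms
$f_j\colon B_j\to D\in\Pv$ would fail to extend to the subalgebra they
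generate.
That is, two terms $u,\,v$ over the disjoint union of the $B_j$ would
have equal values under the $e_j,$ but different values under the $f_j.$
By~(\ref{d.separate}) we could take $D=A_n,$ and the above lines, with
the $h_i$ read as evaluations of terms, would give a contradiction.

\section{Varieties and quasivarieties.}\label{S.quasi}

A {\em variety} is a class of algebras defined by identities, and a
{\em quasivariety} is a class of finitary algebras defined by
quasi-identities, i.e., universal implications from finitely many
equations to one equation.
Both are prevarieties.
The hypothesis $\Pv=\SP(A_n)$ entered our proof once, to separate two
elements of the single algebra $C;$ so we also have the following.
(The idea of case~(i) is in \cite[proof of Corollary~10]{B}.)

\begin{corollary}\label{C.weaker}
In Theorem~\ref{T.main}, the hypothesis $\Pv=\SP(A_n)$ may be replaced
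by either of the following.

\textup{(i)} $\Pv$ is the variety generated by $A_n,$ and each $B_j$ is
free in $\Pv.$

\textup{(ii)} $\Pv$ is the quasivariety generated by $A_n,$ and each
$B_j$ is finitely presented in~$\Pv.$
\end{corollary}

\begin{proof}
In case~(i), $C$ has a presentation with no relations; in case~(ii), a
finite presentation.
Write $u\neq v$ as terms in the generators.
The sentence ``the defining relations imply $u=v$'' is an identity,
respectively a quasi-identity, which fails in $C,$ and therefore
in~$A_n.$
An assignment in $A_n$ for which it fails gives a homomorphism
$C\to A_n$ separating $u$ and $v.$
\end{proof}

Bergman asks \cite[Questions~14(i) and~15(i)]{B} whether the theorem
holds for varieties and for quasivarieties with no such restriction on
the $B_j.$

\begin{proposition}\label{P.fails}
Each case of Corollary~\ref{C.weaker} becomes false, already for $n=2,$
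if the condition on the $B_j$ is omitted.
\end{proposition}

\begin{proof}
For~(i), use~(\ref{d.rings}): the ring $\Z$ generates the variety of
commutative rings.

For~(ii), we place that example ``at infinity'' in a ring of sequences.
Let $R$ be the ring of eventually constant sequences of integers, and
$A\supseteq R$ the ring of those sequences in $E[z]$ which are
eventually equal to a fixed integer.
We work with commutative $R$-algebras, naming the elements of $R$ by
zeroary operations.
The limit map $R\to\Z,$ whose kernel $J$ consists of the sequences of
finite support, makes any commutative ring $S$ an $R$-algebra, and
$A\otimes_R S=S$ because $A/JA=\Z.$
We give $E[z]$ and its subrings this structure.

Let $\Qv$ be the quasivariety generated by $A.$
Send $(a,c_1,c_2,c_3)\in A\times E[z]^3$ to the sequence whose $m$-th
term is $a$ with its entries in positions $m+1,\,m+2,\,m+3$ overwritten
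by $c_1,\,c_2,\,c_3.$
This embeds $A\times E[z]^3,$ as an $R$-algebra, in the algebra of
sequences in $A$ modulo eventual equality.
That algebra satisfies the quasi-identities of $A,$ so
$A\times E[z]^3\in\Qv.$
Now take, with the natural embeddings,
\begin{gather*}
A_2=A,\qquad B_2=R\times\Z[2z],\qquad
A_1=A\otimes_R(R\times\Z[z])=A\times\Z[z],\\
B_1=R\times E,\qquad
A_0=A_1\otimes_R B_1=A\times\Z[z]\times E\times E[z].
\end{gather*}
Then $A_2\otimes_R B_2=A\times\Z[2z]\subseteq A_1,$ while, with $y$
again standing for $2z,$
\[
B_2\otimes_R B_1=R\times\Z[y]\times E\times E[y].
\]
Each of these algebras is isomorphic to a subalgebra of
$A\times E[z]^3,$ so they lie in $\Qv,$ and the tensor products are
coproducts in $\Qv.$
Hence both pairs $A_i,\,B_i$ are $\Qv$-independent.
But $B_1,\,B_2$ are not, since $(0,0,0,\varepsilon y)$ goes to zero
in~$A_0.$
\end{proof}

\section{From chains to trees: which words give free generators?}
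\label{S.words}

Fix $k>1,$ and let $M$ be the monoid of words in letters
$p_1,\dots,p_k.$
Consider the following situation.
\begin{equation}\label{d.setting}
\begin{minipage}[c]{.85\textwidth}
$\V$ is a variety generated by its free algebra $F$ on one generator
$x,$ and the $p_i$ are derived unary operations such that
$\langle p_1x,\dots,p_kx\rangle$ is free in $\V$ on
$p_1x,\dots,p_kx.$
\end{minipage}
\end{equation}
Call a tuple of words $(w_1,\dots,w_N)$ a {\em witness} if,
whenever~(\ref{d.setting}) holds, $\langle w_1x,\dots,w_Nx\rangle$ is
free in $\V$ on $w_1x,\dots,w_Nx.$
For two letters $p,\,q,$ Bergman found that $(p,pq,pqq)$ is a witness
and $(p,pq,qq)$ is not \cite[Propositions~3 and~2]{B}, and he asked for
a general criterion \cite[Question~16]{B}.

To obtain one, we isolate the property that the exchange step preserves.
We write $e$ for any map induced by inclusions.

\begin{definition}\label{D.room}
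Let $X$ be an algebra in a prevariety $\Pv.$
A finite family of subalgebras of $X,$ with coproduct $C,$
{\em leaves room} in $X$ if for every $D\in\Pv,$ any two distinct
elements of $D\amalg C$ are separated by a map $(d,e)$ with
$d\colon D\to X.$
\end{definition}

By~(\ref{d.separate}), the empty family leaves room in $X$ if
$\Pv=\SP(X).$
For any family which leaves room,
\begin{equation}\label{d.pure}
1_D\amalg e\colon\ D\amalg C\to D\amalg X\quad
\text{is one-to-one for all $D\in\Pv,$}
\end{equation}
since every $(d,e)$ factors through this map.
Taking for $D$ the initial algebra of $\Pv,$ we see that such a family
is independent.

\begin{lemma}\label{L.room}
Let $X_1,\dots,X_k$ be $\Pv$-independent subalgebras of $X.$
In each $X_i$ let a finite family of subalgebras be given which either
leaves room in $X_i$ or consists of $X_i$ alone.
If at least one of these families leaves room, then the combined family
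leaves room in $X.$
\end{lemma}

\begin{proof}
Let $C_i$ be the coproduct of the $i$-th family, and say the first
family leaves room.
Put $Y=X_2\amalg\dots\amalg X_k,$ and identify $X_1\amalg Y$ with its
image in $X.$
For $D\in\Pv,$ repeated use of~(\ref{d.pure}) embeds
$D\amalg C_1\amalg\dots\amalg C_k$ in $D\amalg C_1\amalg Y.$
By Definition~\ref{D.room}, with $D\amalg Y$ in place of $D,$ two
distinct elements of the latter algebra are separated by a map
$(d,e,f)$ into $X_1.$
This map factors as
\[
(D\amalg C_1)\amalg Y\ \xrightarrow{\ (d,e)\amalg 1_Y\ }\ X_1\amalg Y
\ \xrightarrow{\ (1,f)\ }\ X_1.
\]
So the first arrow separates them; and its restriction to
$D\amalg C_1\amalg\dots\amalg C_k$ is a map into $X$ of the required
form.
\end{proof}

Call a set of words $\{p_1w,\dots,p_kw\},$ where $w\in M$ may be empty,
a {\em full fork}.

\begin{theorem}\label{T.words}
A tuple of words $(w_1,\dots,w_N)$ with $N>1$ is a witness if and only
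if both of the following hold.

\textup{(a)} There is no equation $w_j=a\,w_i$ with $a\in M$ and
$i\neq j.$

\textup{(b)} Either $N\leq k,$ or $\{w_1,\dots,w_N\}$ contains no full
fork.
\end{theorem}

\begin{proof}
Assume~(a), (b) and~(\ref{d.setting}).
The endomorphisms $x\mapsto p_ix$ of $F$ are one-to-one, hence so are
their composites $x\mapsto wx$ $(w\in M).$
This disposes of the case where $N=k$ and our words form a full fork.
In the remaining case they form a set $W$ of nonempty words which
satisfies~(a) and contains no full fork.

Let $\Pv=\SP(F).$
We claim that for every such finite set $W,$ the family
$(\langle wx\rangle)_{w\in W}$ leaves room in $F.$
We know this for $W$ empty, and use induction on the total length of the
words.
Each set $W_i=\{w\mid wp_i\in W\}$ either consists of the empty word
alone, or is covered by the inductive hypothesis.
The latter happens for some $i,$ since $W$ contains no full fork.
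The isomorphism from $F$ to $X_i=\langle p_ix\rangle$ taking $x$ to
$p_ix$ takes $wx$ to $wp_ix,$ and the $X_i$ are $\Pv$-independent
by~(\ref{d.setting}); so Lemma~\ref{L.room} gives the claim.
Thus the subalgebras $\langle w_jx\rangle,$ each free on its generator,
are $\Pv$-independent.
Every relation among the $w_jx$ is therefore an identity of $F,$ and so
of~$\V.$

For the converse, we adapt to $k$ letters the example of
\cite[Proposition~2]{B}.
Let $\V_0$ have unary operations $p_i,$ a constant $0,$ and a
$(k+1)$-ary operation $t,$ with identities saying that the $p_i$ and $t$
give $0$ whenever an argument is $0$ or a value of $t,$ and that
\begin{equation}\label{d.t}
t(u,\,p_1v,\dots,p_kv)=0,\qquad
t(av_i,\,v_1,\dots,v_k)=0\quad(a\in M,\ 1\leq i\leq k).
\end{equation}
The free $\V_0$-algebra $F(S)$ on a set $S$ consists of $0,$ the free
$M$-set $MS,$ and a symbol $t(u,v_1,\dots,v_k)$ for each tuple in $MS$
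of neither form shown in~(\ref{d.t}).
Indeed, the identities reduce every term to one of these elements, and
this set, with the evident operations, satisfies the identities.

The homomorphism $\varphi\colon F(y_1,\dots,y_k)\to F(x)$ taking $y_i$
to $p_ix$ maps $M\{y_1,\dots,y_k\}$ bijectively onto
$Mx\setminus\{x\}.$
So if the image of a tuple has one of the forms in~(\ref{d.t}), the
tuple itself has that form, except possibly when the image is
$(u,p_1x,\dots,p_kx).$
In that case the tuple is $(ay_i,y_1,\dots,y_k)$ for some $a$ and $i,$
which has the second form.
Hence $\varphi$ is one-to-one, and the variety $\V$ generated by $F(x)$
satisfies~(\ref{d.setting}).

Since $t(x,p_1x,\dots,p_1x)\neq 0,$ the operation $t$ is not identically
$0$ in $\V.$
But if~(b) fails, then by~(\ref{d.t}), $t$ vanishes on $k+1$ of the
elements $w_jx,$ with distinct indices $j.$
If~(a) fails, we have a relation $w_jx=a\,w_ix$ with $i\neq j,$ whereas
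$y=ay'$ is not an identity of the nontrivial variety $\V.$
In either case the $w_jx$ are not free generators.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
George M. Bergman,
{\em On coproducts in varieties, quasivarieties and prevarieties},
Algebra \& Number Theory {\bf 3} (2009) 847--879.
Numbered as in arXiv:0806.1750.

\bibitem{CP}
L. M. Cabrer and H. A. Priestley,
{\em Coproducts of distributive lattice-based algebras},
arXiv:1308.4650.

\bibitem{CD}
David M. Clark and Brian A. Davey,
{\em Natural Dualities for the Working Algebraist},
Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
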